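\documentclass[10pt,reqno]{amsart}

\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\renewcommand{\P}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{Rq}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal speeds in the house of cards model]{Optimal speeds of convergence and of concentration\\ in the house of cards replicator-mutator model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{selection-mutation; house of cards model; optimal convergence rate; concentration; renewal equation}
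\subjclass[2020]{45K05, 45M05, 60K05, 92D15}

\begin{abstract}
We determine how fast the replicator-mutator equation with house of cards mutations reaches equilibrium, uniformly in the initial datum and without moment or tail assumptions. The diameter of the flow in total variation is computed exactly at every time. When a Dirac mass forms, we prove convergence in a weighted total variation norm and find the optimal speed, with its sharp constant. This speed is always slower than $1/t$, and a generic initial density attains it along a sequence of times.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the speed at which the solutions of
\begin{equation}\label{eq:hoc}
\partial_t v_t(x)+a(x)v_t(x)=Q(x)\int_\X v_t(dy)+v_t(x)\int_\X\big(a(y)-1\big)v_t(dy),\qquad t>0,\ x\in\X,
\end{equation}
approach equilibrium. The probability measure $v_t$ is the distribution of a trait in a population. The trait $x$ has fitness $-a(x)$, mutations occur at rate one, and the trait of a mutant is drawn from $Q$ independently of its parent. This is Kimura's replicator-mutator equation~\cite{K65} with Kingman's house of cards mutations~\cite{K78}.

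\medskip

We adopt the framework of Cloez and Gabriel~\cite{CG}, but drop their integrability condition at infinity:
\begin{itemize}[parsep=1mm,leftmargin=14mm]
\item[{\bf(H$\X$)}] $\X$ is a Borel subset of $\R^d$ with $0$ in its interior.
\item[{\bf(H$Q$)}] $Q$ is a strictly positive probability density on $\X$.
\item[{\bf(H$a$)}] $a:\X\to[0,\infty)$ is continuous, and vanishes at $0$ and nowhere else.
\end{itemize}
As in~\cite{CG}, the solution issued from a probability measure $v_0$ is $v_t=u_t/m(t)$, where $m(t)=u_t(\X)$ and $u_t$ solves the linear equation $\partial_tu_t=-au_t+m(t)Q$ in the sense that
\begin{equation}\label{eq:duhamel}
u_t=\e^{-at}v_0+Q\int_0^t\e^{-as}m(t-s)\,ds.
\end{equation}
The equilibrium $\gamma$ depends on the position of $\rho=\int_\X Q/a\in(0,\infty]$ with respect to $1$, see~\cite{K78,BB96,Co13}. If $\rho>1$ we define $\lambda>0$ by $\int_\X Q/(\lambda+a)=1$, and otherwise we set $\lambda=0$. Then
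\[\gamma=(1-\rho)_+\,\delta_0+\frac{Q}{\lambda+a}.\]
We also set $\alpha=\int_\X Q/(\lambda+a)^2\in(0,\infty]$ and, when $\alpha$ is finite, $h=\alpha^{-1}/(\lambda+a)$.

\medskip

We write $\P(\X)$ for the set of probability measures, $\langle\mu,f\rangle=\int_\X f\,d\mu$, $\|\mu\|_{\M(\varphi)}=\langle|\mu|,\varphi\rangle$ and $\|\mu\|_\TV=\langle|\mu|,\1\rangle$. Densities are identified with measures. Narrow convergence is tested against $C_b(\X)$, and $f_1\asymp f_2$ means that $f_1/f_2$ is bounded above and below by positive constants. Our main objects are the worst case distances
\[D_\TV(t)=\sup_{v_0\in\P(\X)}\|v_t-\gamma\|_\TV\qquad\text{and}\qquad D_a(t)=\sup_{v_0\in\P(\X)}\|v_t-\gamma\|_{\M(a)}.\]
The second one is suited to the case $\rho<1$, where $v_t$ cannot converge in total variation unless $v_0$ charges the origin. We shall express them through
\[k(t)=\langle Q,\e^{-at}\rangle,\qquad g(t)=\langle v_0,\e^{-at}\rangle,\]
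and the mass $Z(t)$ of the solution of~\eqref{eq:duhamel} issued from $\delta_0$, which solves $Z(t)=1+\int_0^tk(s)Z(t-s)\,ds$.

\medskip

We prove two theorems. The first one holds at finite times. Its constants are absolute, so that it remains uniform as $\rho$ approaches $1$.

\begin{theo}\label{th:finite}
Assume {\bf(H$\X$)-(H$Q$)-(H$a$)} and let $t>0$.
\begin{enumerate}[leftmargin=8mm,itemsep=3mm]
\item \textbf{Total variation.} For any value of $\rho$, the supremum over all pairs of solutions satisfies
\[\sup\|v_t-\tilde v_t\|_\TV=\frac2{Z(t)}.\]
If $\rho\geq1$, then $D_\TV(t)=2/Z(t)$, and this value is attained at $v_0=\delta_0$. Moreover, for any $\rho$,
\[(1-\e^{-1})\,\Delta(t)\leq\frac1{Z(t)}\leq\Delta(t),\qquad\text{where}\quad\Delta(t)=\e^{-\lambda t}\int_\X\frac{1+\lambda t}{1+(\lambda+a)t}\,d\gamma.\]
\item \textbf{Weighted total variation.} Assume that $\rho\leq1$, define $\omega(t)>0$ by
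\[\int_0^t\e^{\omega(t)s}k(s)\,ds=1,\]
and set $W=t\omega(t)$. Then
\[tD_a(t)\leq W+3\log(1+W)+13.\]
If $[0,\omega(t)]\subset a(\X)$, which is true for all large $t$, then also
\[tD_a(t)\geq W-2\log(1+W)-2,\]
and $D_a(t)\asymp\omega(t)+1/t$ with absolute constants.
\end{enumerate}
\end{theo}

The second theorem describes the three regimes as $t\to\infty$, both in the worst case and for individual solutions.

\begin{theo}\label{th:regimes}
Assume {\bf(H$\X$)-(H$Q$)-(H$a$)}.
\begin{enumerate}[leftmargin=8mm,itemsep=3mm]
\item \textbf{Fast convergence.} Let $\rho>1$.
\begin{enumerate}[leftmargin=6mm,itemsep=1mm]
\item We have $D_\TV(t)\leq2\e^{-\lambda t}$ and $D_\TV(t)\sim2\alpha\lambda\,\e^{-\lambda t}$.
\item For every $v_0$, $\ \e^{\lambda t}\|v_t-\gamma\|_\TV\to2v_0(\{0\})/\langle v_0,h\rangle$.
\end{enumerate}

\item \textbf{Slow convergence.} Let $\rho=1$.
\begin{enumerate}[leftmargin=6mm,itemsep=1mm]
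\item We have $D_\TV(t)\asymp\langle\gamma,(1+at)^{-1}\rangle\to0$ and $tD_\TV(t)\to2\alpha\in(0,\infty]$.
\item For every $v_0$ and $t>0$,
\[\|v_t-\gamma\|_\TV\leq2\langle\gamma,\e^{-at/2}\rangle+\frac{2g(t/2)}{Z'(t)\int_0^tg}.\]
If $v_0(\{a<\delta\})=0$ and $t\geq1/\delta$, then $\|v_t-\gamma\|_\TV\geq\gamma\big(\{a\leq Z'(t)/(2Z(t))\}\big)$.
\item If $1/a\in L^{1+q}(Q)\cap L^q(v_0)$ for some $q\geq1$, then
\[\|v_t-\gamma\|_\TV=o(t^{-q})\qquad\text{and}\qquad\|v_t-\gamma\|_{\M(h)}=o(t^{1-q}).\]
\item If $1/a\in L^{1+q}(Q)$ with $q\geq1$, if $1\leq p<s\leq\infty$, and if $v_0$ is a density with $v_0/\gamma\in L^s(\gamma h)$, then
\[\|v_t/\gamma-\1\|_{L^p(\gamma h)}=o\big(t^{-(q-1)(1/p-1/s)}\big).\]
\end{enumerate}

\item \textbf{Concentration.} Let $\rho<1$ and set
\[\ell(t)=\frac1t\log\frac1{t\,k(t)}.\]
\begin{enumerate}[leftmargin=6mm,itemsep=1mm]
\item We have $\ell(t)\to0$, $t\ell(t)\to\infty$, and
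\[D_a(t)\sim\ell(t).\]
\item The same scale is the width of the concentrating part:
\[\sup_{v_0\in\P(\X)}|v_t-\gamma|\big(\{a>\theta\ell(t)\}\big)\longrightarrow\begin{cases}1-\rho&\text{if }0<\theta<1,\\0&\text{if }\theta>1.\end{cases}\]
\item All solutions converge narrowly to $\gamma$ if and only if
\begin{equation}\label{eq:sep}
\inf\{a(x):\ x\in\X,\ |x|\geq\eps\}>0\qquad\text{for all }\eps>0.
\end{equation}
\item If $v_0(\{0\})>0$, then $t\mapsto\|v_t-\gamma\|_{\M(a)}$ is integrable on $(0,\infty)$. Otherwise
\[\int_0^t\|v_s-\gamma\|_{\M(a)}\,ds\sim-\log\Big(g(t)+k(t)\int_0^tg\Big)\to\infty.\]
\item If $k$ is regularly varying with index $-\beta$, then uniformly in $v_0$,
\[\|v_t-\gamma\|_{\M(a)}=(1+o(1))\,\frac{(1-\rho)|g'(t)|+\beta t^{-1}k(t)\int_0^tg}{(1-\rho)g(t)+k(t)\int_0^tg}+O(k(t)).\]
\end{enumerate}

\item \textbf{Generic optimality.} For all $v_0$ in a dense $G_\delta$ subset of the set of probability densities, endowed with the $L^1$ distance,
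\[\limsup_{t\to\infty}\frac{\|v_t-\gamma\|_\TV}{D_\TV(t)}=1\quad\text{if }\rho=1,\qquad\limsup_{t\to\infty}\frac{\|v_t-\gamma\|_{\M(a)}}{D_a(t)}=1\quad\text{if }\rho<1.\]
\end{enumerate}
\end{theo}

\medskip

The closest earlier result is~\cite[Theorem~1.2]{CG}. For $\rho<1$ it gives narrow convergence in Ces\`aro mean, without a rate, when $a$ tends to infinity at infinity. Part~(3) above gives convergence in norm at the optimal speed, the exact size of the averaged distance for each datum, and the necessary and sufficient condition for narrow convergence. For $\rho=1$, the rates of~\cite{CG} require $1/a\in L^{1+q}(Q)$ with $q>1$ and restrictions on $v_0$, whereas (2a) requires nothing. Statements (2c) and (2d) remove the boundedness and moment conditions on $a$ from these rates, and (2c) needs one negative moment fewer on $v_0$. For $\rho>1$, the estimate of~\cite{CG} in $\M(h)$ assumes that $a$ is bounded and has a constant depending on $v_0$. Here it is replaced by an identity in a stronger norm. We do not revisit the $L^p$ estimates of~\cite{CG} for $\rho>1$.

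In discrete time, convergence in all regimes goes back to Kingman~\cite{K78}. Dereich and M\"orters~\cite{DM13} showed that the concentrating part has a Gamma shape on the scale $1/t$ when the mutant law has a power tail which dominates the initial one. Betz, Dereich and M\"orters~\cite{BDM18} obtained this shape in a class of continuous time models, including a variant of~\eqref{eq:hoc}, for initial densities which behave like a power at the optimum. Statement (3e) agrees with their scale, but (3a) and (4) show that it is neither uniform nor generic. The reason is that an initial subpopulation with $a=b>0$ outweighs the best mutants as long as $\e^{-bt}\gg tk(t)$, that is, roughly, as long as $b<\ell(t)$. We know of no earlier determination of $D_\TV$ or $D_a$.

The reduction to a renewal equation is due to Kingman~\cite{K78}. It is classical that renewal densities inherit monotonicity and convexity from their kernel~\cite{Ka28,Re56,Br80}, and our bound on $Z$ is of the type of Erickson's inequality~\cite{Er73}. Common lower bounds for normalized positive semigroups are a version of Doeblin's argument, see~\cite{CV16,BCG20}. Our contribution rests on two comparison principles, Propositions~\ref{prop:minor} and~\ref{prop:load}. The first identifies the best common lower bound of all solutions. The second identifies their lowest mean fitness, up to an error $1/t$.

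\medskip

Section~\ref{sec:renewal} studies the renewal equation and proves the first part of Theorem~\ref{th:finite}. Section~\ref{sec:load} deals with the mean fitness and proves the second part. Section~\ref{sec:regimes} contains the proof of Theorem~\ref{th:regimes} and an example.

\section{A related renewal equation}\label{sec:renewal}

Let $*$ denote convolution on $[0,\infty)$. Integration of~\eqref{eq:duhamel} over $\X$ gives $m=g+k*m$. As $k$ is bounded, the only locally bounded solution is $m=g+g*r$, where $r=\sum_{n\geq1}k^{*n}\geq k$. In particular $Z(t)=1+\int_0^tr$. We write $dZ=\delta_0+r(s)\,ds$, so that
\begin{equation}\label{eq:m}
m(t)=\int_{[0,t]}g(t-s)\,dZ(s)=\langle v_0,m_a(t)\rangle,\qquad m_b(t):=\int_{[0,t]}\e^{-b(t-s)}\,dZ(s)\quad(b\geq0).
\end{equation}
Here $m_a(t)$ stands for the function $x\mapsto m_{a(x)}(t)$. Since $Q=(\lambda+a)\gamma$ in every regime, $\e^{\lambda t}\gamma$ satisfies~\eqref{eq:duhamel}. Thus $\gamma$ is a stationary solution.

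\subsection{Spectral representation}

On $L^2(Q)$, the operator $Af=af-\langle Q,f\rangle\1$ is self-adjoint and bounded below. Duhamel's formula shows that $t\mapsto\langle Q,\e^{-tA}\1\rangle$ solves the same equation $r=k+k*r$ as $r$. Hence
\begin{equation}\label{eq:spectral}
r(t)=\langle Q,\e^{-tA}\1\rangle=\int_\R\e^{-\xi t}\sigma(d\xi)\qquad\text{and}\qquad\e^{-tA}\1=m_a(t),
\end{equation}
where the probability measure $\sigma$ is the spectral measure of the vector $\1$. With $F(z)=\langle Q,(a+z)^{-1}\rangle$, the Laplace transform gives, for $z>\lambda$,
\begin{equation}\label{eq:laplace}
z\int_0^\infty\e^{-zt}Z(t)\,dt=1+\int_\R\frac{\sigma(d\xi)}{\xi+z}=\frac1{1-F(z)}.
\end{equation}

\begin{lem}\label{lem:Z}
The function $t\mapsto\e^{-\lambda t}Z(t)$ is nondecreasing and concave. Moreover:
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item If $\rho\leq1$, then $\sigma$ is carried by $[0,\infty)$. Thus $r$ is nonincreasing and log-convex, $r\leq1$, and $tr(t)<Z(t)$.
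\item If $\rho>1$, then $\sigma$ is carried by $\{-\lambda\}\cup(0,\infty)$, the projection of $\1$ on the eigenspace of $-\lambda$ is $h$, $\sigma(\{-\lambda\})=1/\alpha$, and
\begin{equation}\label{eq:Zfast}
Z(t)=\frac{\e^{\lambda t}}{\alpha\lambda}-\frac1{\rho-1}-\int_{(0,\infty)}\frac{\e^{-\xi t}}\xi\,\sigma(d\xi).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
If $\rho\leq1$, the Cauchy-Schwarz inequality $\langle Q,f\rangle^2\leq\rho\langle Q,af^2\rangle$ shows that $A\geq0$. This gives (i) and the concavity of $Z$.

Let $\rho>1$. As $A$ is a rank one perturbation of a nonnegative operator, its negative spectral subspace has dimension at most one. We have $Ah=-\lambda h$ and $\langle Q,h\rangle=\langle Q,h^2\rangle=1/\alpha$, which identifies the projection and $\sigma(\{-\lambda\})$. The second equality in~\eqref{eq:laplace} extends analytically to $z\in(0,\lambda)$. Letting $z\downarrow0$ yields
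\[1-\frac1{\alpha\lambda}+\int_{[0,\infty)}\frac{\sigma(d\xi)}\xi=-\frac1{\rho-1},\]
where the right-hand side is $0$ if $\rho=\infty$. So $\sigma(\{0\})=0$, and~\eqref{eq:Zfast} follows by integrating~\eqref{eq:spectral}. It shows that $\e^{-\lambda t}Z(t)$ is a constant minus a mixture of decreasing exponentials.
\end{proof}

\subsection{A common lower bound}

The solution of~\eqref{eq:hoc} issued from $\delta_0$ is
\[\frac{\delta_0}{Z(t)}+\nu_t,\qquad\text{where}\quad\nu_t=Q\int_0^t\e^{-as}\frac{Z(t-s)}{Z(t)}\,ds.\]
In particular $\nu_t$ has mass $1-1/Z(t)$.

\begin{prop}\label{prop:minor}
Every solution satisfies $v_t\geq\nu_t$ for all $t\geq0$. In particular $\gamma\geq\nu_t$.
\end{prop}

\begin{proof}
The function $g$ is nonincreasing and $g(0)=1$. An integration by parts in~\eqref{eq:m} gives
\begin{equation}\label{eq:ratio}
\frac{m(t)}{Z(t)}=1-\int_0^t|g'(s)|\,\frac{Z(t-s)}{Z(t)}\,ds.
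\end{equation}
By Lemma~\ref{lem:Z}, $Z$ is log-concave, so that $Z(t-s)/Z(t)$ is nondecreasing in $t\geq s$. Therefore $m/Z$ is nonincreasing, that is, $m(t-s)/m(t)\geq Z(t-s)/Z(t)$. It remains to divide~\eqref{eq:duhamel} by $m(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:finite}-(1)]
For two solutions, $v_t-\nu_t$ and $\tilde v_t-\nu_t$ are positive measures of mass $1/Z(t)$. Hence $\|v_t-\tilde v_t\|_\TV\leq2/Z(t)$. If $v_0=\delta_0$ and $\tilde v_0(\{0\})=0$, then $(v_t-\tilde v_t)(\{0\})=1/Z(t)$ and equality holds. When $\rho\geq1$ we may take $\tilde v_0=\gamma$.

Now let $Y(t)=\e^{-\lambda t}Z(t)$. Since $1-F(\lambda+\zeta)=\langle\gamma,\zeta/(\lambda+a+\zeta)\rangle$ for $\zeta>0$, formula~\eqref{eq:laplace} at $z=\lambda+1/t$ reads
\begin{equation}\label{eq:mean}
\int_0^\infty Y(ts)\,\e^{-s}\,ds=\frac{\e^{-\lambda t}}{\Delta(t)}.
\end{equation}
The left-hand side is at most $Y(t)$ by Jensen's inequality. It is at least $(1-\e^{-1})Y(t)$, because $Y(ts)\geq\min(1,s)Y(t)$.
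\end{proof}

\section{The mean fitness}\label{sec:load}

Throughout this section $\rho\leq1$, so that $\langle\gamma,a\rangle=1$. For $t>0$, differentiation of $m=g+k*m$ gives $m'(t)=m(t)-\langle u_t,a\rangle$. The deficit of mean fitness is therefore
\[L(t):=\langle v_t-\gamma,a\rangle=-\frac{m'(t)}{m(t)}.\]
For $v_0=\delta_0$ this gives $\langle\gamma-\nu_t,a\rangle=r(t)/Z(t)$. Writing $v_t-\gamma=(v_t-\nu_t)-(\gamma-\nu_t)$, we deduce from Proposition~\ref{prop:minor} that
\begin{equation}\label{eq:normL}
|L(t)|\leq\|v_t-\gamma\|_{\M(a)}\leq L(t)+\frac{2r(t)}{Z(t)}.
\end{equation}
Next, $m_b'=r-bm_b$, and~\eqref{eq:m} yields
\begin{equation}\label{eq:L}
L(t)=\frac{\langle v_0,a\,m_a(t)\rangle-r(t)}{m(t)}.
\end{equation}
Thus $L(t)$ is an average, with weights $m_{a(x)}(t)v_0(dx)/m(t)$, of the quantities
\[L_b(t)=b-\frac{r(t)}{m_b(t)},\qquad b=a(x).\]

\subsection{The worst initial datum}

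Fix $t>0$. As $b$ goes from $0$ to $\infty$, $m_b(t)$ decreases continuously from $Z(t)$ to $0$. So there is a unique $y=y(t)>0$ such that
\[m_y(t)=t\,r(t).\]

\begin{prop}\label{prop:load}
Every solution satisfies $L(t)\leq y(t)$. Conversely, $L_b(t)\geq b-1/t$ for all $b\in[0,y(t)]$.
\end{prop}

\begin{proof}
The second claim follows from $m_b(t)\geq tr(t)$. For the first one it is enough to show that $L_b(t)\leq y$ when $b>y$.

The function $\phi(s)=\e^{-y(t-s)}r(s)-r(t)$ is convex and vanishes at $s=t$. So there is $s_0\in[0,t]$ such that $\phi\geq0$ on $[0,s_0)$ and $\phi\leq0$ on $[s_0,t]$. By the choice of $y$, the signed measure $\eta=\e^{-yt}\delta_0+\phi(s)\,ds$ has total mass zero on $[0,t]$. Since $w(s)=\e^{-(b-y)(t-s)}$ is increasing,
\[m_b(t)-r(t)\int_0^tw(s)\,ds=\int_{[0,t]}w\,d\eta=\int_{[0,t]}\big(w-w(s_0)\big)\,d\eta\leq0.\]
Hence $m_b(t)\leq r(t)/(b-y)$, which means that $L_b(t)\leq y$.
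\end{proof}

We compare $y$ with
\[\Lambda=\Lambda(t)=\log\frac{Z(t)}{t\,r(t)}>0.\]

\begin{lem}\label{lem:y}
We have $\Lambda\leq ty\leq\Lambda+\log(2+\Lambda)+4$.
\end{lem}

\begin{proof}
The lower bound follows from $m_y(t)\geq\e^{-yt}Z(t)$. For the upper bound, set
\[\eps=\frac1{2+\Lambda},\qquad y_1=\frac{\Lambda+\log(1/\eps)}{(1-\eps)t},\qquad b=y_1+\frac2t.\]
We have $r(\eps t)\leq Z(t)/(\eps t)=r(t)\e^{y_1(1-\eps)t}$. By log-convexity, $r(s)\leq r(t)\e^{y_1(t-s)}$ for all $s\in[\eps t,t]$. Splitting the integral which defines $m_b$ at $\eps t$, we get
\[m_b(t)\leq\e^{-y_1(1-\eps)t}Z(t)+\frac{r(t)}{b-y_1}=\Big(\eps+\frac12\Big)tr(t)\leq tr(t).\]
Thus $y\leq b$. Finally
\[tb=2+\Big(1+\frac1{1+\Lambda}\Big)\big(\Lambda+\log(2+\Lambda)\big)\leq\Lambda+\log(2+\Lambda)+4.\qedhere\]
\end{proof}

\subsection{The truncated eigenvalue}

The number $\omega=\omega(t)$ is well defined and positive because $\int_0^tk<\rho\leq1$. Recall that $W=t\omega$.

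\begin{lem}\label{lem:W}
We have $W-2\log(1+W)-1\leq\Lambda\leq W+2\log(1+W)+5$.
\end{lem}

\begin{proof}
Let $N=\lfloor W\rfloor+1\leq1+W$ and $\delta=t/N$, so that $\omega\delta\leq1$. Define
\[\tilde k(s)=\e^{\omega s}k(s),\qquad U(ds)=\e^{\omega s}dZ(s)=\sum_{n\geq0}\tilde k^{*n}(ds).\]
On $[0,t]$, $U$ coincides with the renewal measure of the probability density $\tilde k\1_{[0,t]}$. The subadditivity of renewal functions gives
\begin{equation}\label{eq:subadd}
U([0,t])\leq N\,U([0,\delta])\leq\e NZ(t).
\end{equation}
The identity $U=\delta_0+\tilde k*U$, integrated over $[0,t]$, gives
\begin{equation}\label{eq:last}
\int_{[0,t]}\Big(\int_{t-s}^t\tilde k\Big)U(ds)=1.
\end{equation}

\smallskip\noindent{\it Lower bound.} As $r$ is nonincreasing, $U([0,t])\geq tr(t)(\e^W-1)/W\geq tr(t)\e^W/(1+W)$. With~\eqref{eq:subadd} we obtain $\e^\Lambda\geq\e^{W-1}/(1+W)^2$.

\smallskip\noindent{\it Upper bound.} We estimate the weight of the first passages above $t$ which land in $(t,t+\delta]$, namely
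\[p=\int_{[0,t]}\kappa(t-s)\,U(ds),\qquad\text{where}\quad\kappa(w)=\int_w^{w+\delta}\tilde k.\]
The function $\kappa$ is convex, since $\tilde k$ is a mixture of exponentials. For $w\in[0,t]$, we cover $[w,t]$ by at most $N$ intervals of length $\delta$ with left endpoints in $[w,t]$, and find $\int_w^t\tilde k\leq N(\kappa(w)+\kappa(t))$. Then~\eqref{eq:last} and~\eqref{eq:subadd} give
\[1\leq N\big(p+\e NZ(t)\kappa(t)\big).\]
As $k$ is nonincreasing, $\kappa(t-s)\geq\e^{-\omega s}\kappa(t)$, and so $p\geq Z(t)\kappa(t)$. It follows that $p\geq1/(4N^2)$.

Now decompose each $\tilde k^{*n}$ according to the first partial sum which exceeds $t$. This yields
\[U((t,t+2\delta])\geq p\,U([0,\delta])\geq\frac{Z(t)}{4N^3},\]
where we used~\eqref{eq:subadd} and $U([0,t])\geq Z(t)$. The left-hand side is at most $2\delta\,\e^{W+2}r(t)$. Hence $\e^\Lambda\leq8N^2\e^{W+2}$, and $2+\log8<5$.
\end{proof}

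\begin{proof}[Proof of Theorem~\ref{th:finite}-(2)]
By~\eqref{eq:normL}, Proposition~\ref{prop:load} and Lemma~\ref{lem:y},
\[tD_a(t)\leq ty+2\leq\Lambda+\log(2+\Lambda)+6.\]
Lemma~\ref{lem:W} gives $2+\Lambda\leq7(1+W)$, and the upper bound follows.

If $[0,\omega]\subset a(\X)$, take $v_0=\delta_x$ with $a(x)=\min(\omega,y)$. Then
\[tD_a(t)\geq tL(t)\geq\min(W,\Lambda)-1\geq W-2\log(1+W)-2.\]
This is at least $(1+W)/2$ when $W\geq20$. When $W\leq20$, the datum $\delta_0$ gives $tD_a(t)\geq\e^{-\Lambda}\geq\e^{-32}$. So $tD_a(t)\asymp1+W$ with absolute constants.

Finally, $a(\X)$ contains an interval $[0,\eps_0]$ with $\eps_0>0$, by {\bf(H$\X$)} and {\bf(H$a$)}. For every $\eps>0$ we have $Q(\{a<\eps\})>0$, hence $\int_0^\infty\e^{\eps s}k(s)\,ds=\infty$. Thus $\omega(t)\to0$, and $[0,\omega(t)]\subset a(\X)$ for large $t$.
\end{proof}

\section{The three regimes}\label{sec:regimes}

\subsection{Fast convergence}

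\begin{proof}[Proof of Theorem~\ref{th:regimes}-(1)]
By Lemma~\ref{lem:Z}, $\e^{-\lambda t}Z(t)$ increases from $1$ to $1/(\alpha\lambda)$. This proves (1a).

By the same lemma, $\e^{-sA}\1=\e^{\lambda s}h+R_s$ with $\|R_s\|_{L^2(Q)}\to0$. Since $hQ=\gamma/\alpha$ and $r(s)=\e^{\lambda s}/\alpha+\langle Q,R_s\rangle$, we get
\[\eps(s):=\big\|(\e^{-sA}\1)Q-r(s)\gamma\big\|_\TV\leq2\|R_s\|_{L^2(Q)}\to0.\]
Let $u_t^x$ be the solution of~\eqref{eq:duhamel} issued from $\delta_x$, and let $b=a(x)$. By~\eqref{eq:m} and~\eqref{eq:spectral},
\[u^x_t=\e^{-bt}\delta_x+\int_0^t\e^{-b(t-s)}(\e^{-sA}\1)Q\,ds.\]
For $x\neq0$ it follows that
\[\|u^x_t-m_b(t)\gamma\|_\TV\leq2\e^{-bt}+\int_0^t\e^{-b(t-s)}\eps(s)\,ds\to0.\]
By Theorem~\ref{th:finite}-(1), this norm is at most $2m_b(t)/Z(t)\leq2$ for all $x$, and it equals $2$ for $x=0$. Linearity and dominated convergence give $m(t)\|v_t-\gamma\|_\TV\to2v_0(\{0\})$. Finally $\e^{-\lambda t}r(t)\to1/\alpha$, so $m=g+g*r$ yields $\e^{-\lambda t}m(t)\to\langle v_0,h\rangle$. This proves (1b).
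\end{proof}

\subsection{Slow convergence}

Here $\rho=1$ and $\gamma=Q/a$. Let $K(t)=\langle\gamma,\e^{-at}\rangle$. Formula~\eqref{eq:m} for the stationary solution reads
\begin{equation}\label{eq:K}
\int_{[0,t]}K(t-s)\,dZ(s)=1.
\end{equation}
As $r$ is nonincreasing, we also have, for every $v_0$ and every $\rho\leq1$,
\begin{equation}\label{eq:mlow}
m(t)\geq g(t)+r(t)\int_0^tg.
\end{equation}

\begin{lem}\label{lem:neg}
If $\rho=1$, every solution satisfies
\[(\gamma-v_t)_+\leq\Big(\e^{-at/2}+\frac1{m(t)}\int_{t/2}^tr(\tau)g(\tau)\,\e^{-a(t-\tau)}\,d\tau\Big)\gamma.\]
\end{lem}

\begin{proof}
Inequality~\eqref{eq:mlow} for a Dirac mass gives $bm_b(t)\geq r(t)(1-\e^{-bt})$, that is, $m_b'(t)\leq r(t)\e^{-bt}$. Hence $m'\leq rg$. From $\gamma=\e^{-at/2}\gamma+Q\int_0^{t/2}\e^{-as}ds$ and~\eqref{eq:duhamel} we deduce that
\[\gamma-v_t\leq\e^{-at/2}\gamma+\frac Q{m(t)}\int_0^{t/2}\e^{-as}\int_{t-s}^tr(\tau)g(\tau)\,d\tau\,ds.\]
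We conclude by Fubini's theorem, since $Q\int_{t-\tau}^\infty\e^{-as}ds=\e^{-a(t-\tau)}\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:regimes}-(2)]
{\it Proof of (2a).} The first claim is Theorem~\ref{th:finite}-(1). Let $r_\infty$ be the limit of $r$, which is also the limit of $Z(t)/t$. Dividing~\eqref{eq:mean} by $t$ gives $1/(t\Delta(t))\to r_\infty$, while $t\Delta(t)\to\alpha$ by monotone convergence. Thus $r_\infty=1/\alpha$ and $tD_\TV(t)\to2\alpha$. We note that $r\geq1/\alpha$.

\smallskip\noindent{\it Proof of (2b).} Lemma~\ref{lem:neg} and~\eqref{eq:K} give
\[\tfrac12\|v_t-\gamma\|_\TV=(\gamma-v_t)_+(\X)\leq K(t/2)+\frac{g(t/2)}{m(t)},\]
and the upper bound follows from~\eqref{eq:mlow}.

For the lower bound, let $B=\{a\leq r(t)/(2Z(t))\}$. This set is contained in $\{a<1/t\}$, so $v_0(B)=0$. By~\eqref{eq:m} and~\eqref{eq:mlow},
\[\int_0^tm\leq Z(t)\int_0^tg\leq\frac{Z(t)}{r(t)}\,m(t).\]
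On $B$, formula~\eqref{eq:duhamel} then gives $v_t\leq QZ(t)/r(t)\leq\gamma/2$. Hence $\|v_t-\gamma\|_\TV\geq2(\gamma-v_t)(B)\geq\gamma(B)$.

\smallskip\noindent{\it Proof of (2c).} Now $\alpha<\infty$. The estimate in total variation follows from (2b), from $r\geq1/\alpha$, and from dominated convergence, since $t^q\e^{-at/2}\leq Ca^{-q}$.

Consider any $v_0$ with $\langle v_0,h\rangle=\alpha^{-1}\int_0^\infty g<\infty$. We have
\[g(t)+\frac1\alpha\int_0^tg\leq m(t)\leq1+\int_0^\infty g,\]
so $m$ is bounded above and below by positive constants. By~\eqref{eq:duhamel} and~\eqref{eq:K}, $\langle u_t,1/a\rangle=\int_t^\infty g+(K*m)(t)=\int_0^\infty g$. Therefore
\[\langle v_t-\gamma,h\rangle=\frac{\int_0^\infty g-\alpha m(t)}{\alpha m(t)}\leq\frac{\langle v_0,h\,\e^{-at}\rangle}{m(t)}.\]
Lemma~\ref{lem:neg}, with $r\leq1$ and $\langle\gamma,h\rangle=1$, gives
\[\langle(\gamma-v_t)_+,h\rangle\leq\langle\gamma,h\,\e^{-at/2}\rangle+\frac{\alpha\langle v_0,h\,\e^{-at/2}\rangle}{m(t)}.\]
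Since $|v_t-\gamma|=(v_t-\gamma)+2(\gamma-v_t)_+$, we obtain
\begin{equation}\label{eq:Mh}
\|v_t-\gamma\|_{\M(h)}\leq C\langle v_0+\gamma,h\,\e^{-at/2}\rangle,
\end{equation}
with $C$ independent of $t$. Under the assumptions of (2c), this is $o(t^{1-q})$ by dominated convergence.

\smallskip\noindent{\it Proof of (2d).} Let $f_t=v_t/\gamma$ and $\pi=\gamma h$, which is a probability measure. Then $\langle v_0,h\rangle=\|f_0\|_{L^1(\pi)}<\infty$. The bounds on $m$ and~\eqref{eq:duhamel} give $f_t\leq C(1+f_0)$, so $f_t$ is bounded in $L^s(\pi)$. By~\eqref{eq:Mh} and H\"older's inequality,
\[\|f_t-\1\|_{L^1(\pi)}\leq C\langle\pi,\e^{-at/2}\rangle^{1-1/s}=o\big(t^{-(q-1)(1-1/s)}\big).\]
Interpolation between $L^1(\pi)$ and $L^s(\pi)$ ends the proof.
\end{proof}

\subsection{Concentration}

Here $\rho<1$. The function $Z$ increases to $Z_\infty=1/(1-\rho)$. Since $\nu_t\leq Q/a$ has mass $1-1/Z(t)$, we have $\nu_t\to Q/a$ in total variation. We abbreviate $\ell(t)$ to $\ell$.

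\begin{lem}\label{lem:ell}
We have $\ell\to0$ and $t\ell\to\infty$. Moreover, as $t\to\infty$,
\begin{align}
&\int_{\{a>\theta'\ell\}}\frac Q{a-\theta\ell}\to\rho&&\text{for }0\leq\theta<\theta',\label{eq:bulk}\\
&\int_{[0,t]}\e^{\theta\ell s}\,dZ(s)\to Z_\infty&&\text{for }0\leq\theta<1,\label{eq:tilt}
\end{align}
and $W\sim\Lambda\sim ty\sim t\ell$.
\end{lem}

\begin{proof}
As $k$ is decreasing with integral $\rho$, we have $tk(t)<1$ and $tk(t)\to0$. So $\ell>0$ and $t\ell\to\infty$. The bound $k(t)\geq\e^{-\eps t}Q(\{a\leq\eps\})$ gives $\ell\to0$. The integrand in~\eqref{eq:bulk} is at most $\frac{\theta'}{\theta'-\theta}Q/a$, so~\eqref{eq:bulk} holds by dominated convergence.

Let $\theta<\theta'<1$. Where $a\leq\theta'\ell$ we have $\int_0^t\e^{(\theta\ell-a)s}ds\leq t\e^{(\theta'\ell-a)t}$. Hence
\[\int_0^t\e^{\theta\ell s}k(s)\,ds\leq tk(t)\e^{\theta't\ell}+\int_{\{a>\theta'\ell\}}\frac Q{a-\theta\ell}=\e^{-(1-\theta')t\ell}+\rho+o(1)=\rho+o(1).\]
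Since $dZ=\sum_{n\geq0}k^{*n}$, a geometric series bounds the integral in~\eqref{eq:tilt} by $Z_\infty+o(1)$. That integral is at least $Z(t)$, so~\eqref{eq:tilt} follows.

The last display also shows that $\omega(t)\geq\theta\ell$ for large $t$. In particular $W\to\infty$, and Lemmas~\ref{lem:y} and~\ref{lem:W} give $W\sim\Lambda\sim ty$. In the other direction, $r\geq k$ gives $\Lambda\leq t\ell+\log Z_\infty$. As $\theta<1$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:regimes}-(3a)-(3b)-(3c)]
Statement (3a) follows from Lemma~\ref{lem:ell} and Theorem~\ref{th:finite}-(2).

\smallskip\noindent{\it Proof of (3b).} Let $B=\{a>\theta\ell\}$. Both $\gamma(B)$ and $\nu_t(B)$ tend to $\rho$. By Proposition~\ref{prop:minor},
\begin{equation}\label{eq:B}
|v_t-\gamma|(B)\leq v_t(B)+\gamma(B)-2\nu_t(B)=v_t(B)-\rho+o(1),
\end{equation}
uniformly in $v_0$. This is at most $1-\rho+o(1)$.

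If $\theta<1$, fix $\theta'\in(\theta,1)$ and take $v_0=\delta_x$ with $a(x)=\theta'\ell$, which is possible for large $t$. Then $x\in B$, and by~\eqref{eq:tilt},
\[v_t(\{x\})=\Big(\int_{[0,t]}\e^{\theta'\ell s}dZ(s)\Big)^{-1}\to1-\rho.\]

If $\theta>1$, choose $\theta_1$ and $\eps\in(0,1)$ such that $1/(1-\eps)<\theta_1<\theta$, and let $t_0=(1-\eps)t$. For $s\in[t_0,t]$ we have $s\ell(s)\leq t\ell(t)-\log(1-\eps)$, since $k$ is decreasing. By Proposition~\ref{prop:load} and Lemma~\ref{lem:ell}, it follows that $L\leq\theta_1\ell(t)$ on $[t_0,t]$ for large $t$, uniformly in $v_0$. So $m(t-s)/m(t)\leq\e^{\theta_1\ell s}$ for $s\leq\eps t$. Restarting~\eqref{eq:duhamel} at time $t_0$ gives
\[v_t(B)\leq\e^{-(\theta-\theta_1)\eps t\ell}+\int_B\frac Q{a-\theta_1\ell}=\rho+o(1),\]
and~\eqref{eq:B} concludes.

\smallskip\noindent{\it Proof of (3c).} Assume~\eqref{eq:sep}. For $f\in C_b(\X)$ and $\eps>0$,
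\[|\langle v_t-\gamma,f\rangle|=|\langle v_t-\gamma,f-f(0)\rangle|\leq2\sup_{|x|<\eps}|f(x)-f(0)|+\frac{2\|f\|_\infty D_a(t)}{\inf_{|x|\geq\eps}a(x)}.\]
This gives narrow convergence, uniformly in $v_0$.

Suppose now that $\inf_{|x|\geq\eps}a(x)=0$ for some $\eps>0$. For $b>0$ we have $m_b(t)\to0$, since $dZ$ is a finite measure. So we can choose inductively $t_n\geq n$, and then $x_n$, such that
\[\sum_{1\leq j<n}2^{-j}m_{a(x_j)}(t_n)\leq2^{-n},\qquad|x_n|\geq\eps,\qquad a(x_n)\leq1/t_n.\]
For $v_0=\sum_{n\geq1}2^{-n}\delta_{x_n}$ we get $m(t_n)\leq2^{-n}(1+2Z_\infty)$. Hence $v_{t_n}(\{x_n\})\geq c:=\e^{-1}/(1+2Z_\infty)$. With $f(x)=\min(|x|,\eps)$, Proposition~\ref{prop:minor} gives
\[\langle v_{t_n},f\rangle\geq\langle\nu_{t_n},f\rangle+c\eps\to\langle\gamma,f\rangle+c\eps,\]
so narrow convergence fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:regimes}-(3d)]
Integration of~\eqref{eq:normL} yields
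\[-\log m(t)\leq\int_0^t\|v_s-\gamma\|_{\M(a)}\,ds\leq-\log m(t)+2\log Z_\infty.\]
As $m\geq g\geq v_0(\{0\})$, the first claim follows.

Assume that $v_0(\{0\})=0$ and let $G(t)=g(t)+k(t)\int_0^tg$. Then $G(t)\to0$, and $m\geq G$ by~\eqref{eq:mlow}. It remains to bound $m$ from above. Fix $\eps\in(0,1/4)$, set $t_1=(1-\eps)t$, and split the integral in~\eqref{eq:m} at $\eps t$ and $t_1$. On $[\eps t,t_1]$ the function $s\mapsto g(t-s)r(s)$ is convex, so it is bounded by the sum of its values at the endpoints. Using $\eps t\,r(\eps t)\leq Z_\infty$ and $\eps t\,g(\eps t)\leq\int_0^tg$, we find
\[m(t)\leq\Big(1+\frac1\eps\Big)\Big(Z_\infty\,g(t_1)+r(t_1)\int_0^tg\Big).\]
Jensen's inequality gives $g(t_1)\leq g(t)^{1-\eps}$. By log-convexity and $\Lambda\sim t\ell$, we have for large $t$
\[t\,r(t_1)\leq\big(tr(t)\big)^{1-2\eps}\big(tr(t/2)\big)^{2\eps}\leq2Z_\infty\,\e^{-(1-2\eps)\Lambda}\leq\big(tk(t)\big)^{1-3\eps}.\]
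Since $t^{-1}\int_0^tg\leq1$, this implies $r(t_1)\int_0^tg\leq(k(t)\int_0^tg)^{1-3\eps}$. Thus $m\leq C_\eps G^{1-3\eps}$ for large $t$, and $\log m\sim\log G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:regimes}-(3e)]
Note that $\beta\geq1$, because $k$ is integrable.

\smallskip\noindent{\it Step 1: the renewal density.} We have $r\sim Z_\infty^2k$. This is classical~\cite{CNW73}, and here is a short proof. Splitting $r(t)=\int_{[0,t]}k(t-s)\,dZ(s)$ at $\eps t$ and $(1-\eps)t$ gives
\[r(t)\leq Z_\infty k((1-\eps)t)+k(\eps t)\big(Z_\infty-Z(\eps t)\big)+\rho\,r((1-\eps)t).\]
So $R=r/k$ satisfies $R(t)\leq((1-\eps)^{-\beta}+o(1))\big(Z_\infty+\rho R((1-\eps)t)\big)$. For small $\eps$ this shows that $R$ is bounded, and letting $\eps\to0$ gives $\limsup R\leq Z_\infty^2$. The lower bound follows from $r(t)\geq k(t)Z(t/2)+r(t)\int_0^{t/2}k$. Since $r$ is convex and regularly varying, the monotone density theorem~\cite[Section~1.7]{BGT} gives $|r'(t)|\sim\beta r(t)/t$.

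\smallskip\noindent{\it Step 2: Dirac masses.} Set
\[\phi_b=\int_0^t\e^{-bs}ds,\qquad J_b=|r'(t)|\int_0^ts\,\e^{-bs}ds,\qquad E_b=\e^{-bt}+\int_0^t\e^{-b(t-s)}\big(r(s)-r(t)\big)ds,\]
so that $m_b(t)=E_b+r(t)\phi_b$. We claim that, uniformly in $b\geq0$,
\begin{equation}\label{eq:E}
E_b\sim Z_\infty\e^{-bt}+J_b\qquad\text{and}\qquad J_b=o\big(\e^{-bt}+r(t)\phi_b\big).
\end{equation}
It suffices to check this along sequences for which $bt$ is bounded or tends to infinity. If $bt$ is bounded, then $J_b$ and $r(t)\phi_b$ are $O(tr(t))=o(1)$, while $m_b(t)\sim Z_\infty\e^{-bt}$ by dominated convergence. So~\eqref{eq:E} holds.

If $bt\to\infty$, then $J_b\sim\beta tr(t)/(bt)^2$ and $\phi_b\sim1/b$, which gives the second claim. Fix $\eps\in(0,1/4)$ and split $E_b$ in three parts.
\begin{itemize}[leftmargin=7mm]
\item For $s\geq(1-\eps)t$, the difference $r(s)-r(t)$ lies between $|r'(t)|(t-s)$ and $|r'((1-\eps)t)|(t-s)$. This part lies between $(1-o(1))J_b$ and $((1-\eps)^{-\beta-1}+o(1))J_b$.
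\item The part $\eps t<s<(1-\eps)t$ is nonnegative and at most $t\,r(\eps t)\e^{-\eps bt}=o(J_b)$.
\item The part $s\leq\eps t$, together with the term $\e^{-bt}$, is at least $\e^{-bt}(Z(\eps t)-\eps tr(t))\sim Z_\infty\e^{-bt}$. It is at most $I=\e^{-bt}\int_{[0,\eps t]}\e^{bs}dZ(s)$. Regular variation gives $\ell(\eps t)\sim\ell(t)/\eps$. So if $b\leq2\ell(t)$, then~\eqref{eq:tilt} at time $\eps t$ yields $I\leq(Z_\infty+o(1))\e^{-bt}$. If $b>2\ell(t)$, then $tr(t)\geq tk(t)\geq\e^{-bt/2}$, and $I\leq Z_\infty\e^{-3bt/4}=o(J_b)$.
\end{itemize}
Letting $\eps\to0$ proves~\eqref{eq:E}.

\smallskip\noindent{\it Step 3: general data.} We have $-m_b'(t)=bE_b-r(t)\e^{-bt}$ and $bJ_b=|r'(t)|(\phi_b-t\e^{-bt})$. Integrating~\eqref{eq:E} against $v_0$, with $b=a(x)$, we obtain uniformly in $v_0$
\[m(t)\sim Z_\infty g(t)+r(t)\int_0^tg,\qquad-m'(t)=(1+o(1))\Big(Z_\infty|g'(t)|+|r'(t)|\int_0^tg\Big)+O\big(r(t)g(t)\big).\]
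By~\eqref{eq:normL}, $\|v_t-\gamma\|_{\M(a)}=-m'(t)/m(t)+O(r(t))$. The result now follows from Step~1 and $m\geq g$.
\end{proof}

\subsection{Generic data}

\begin{proof}[Proof of Theorem~\ref{th:regimes}-(4)]
For $n\geq2$, let $O_n$ be the set of probability densities $v_0$ for which there is $t>n$ such that
\[\|v_t-\gamma\|_\TV>(1-1/n)D_\TV(t)\quad\text{if }\rho=1,\qquad L(t)>(1-1/n)\ell(t)\quad\text{if }\rho<1.\]
For fixed $t>0$, the functions $m_a(t)$ and $a\,m_a(t)$ are bounded on $\X$. So $v_t$ and $L(t)$ depend continuously on $v_0$, and $O_n$ is open. By Baire's theorem, \eqref{eq:normL} and (3a), it is enough to show that $O_n$ is dense.

Let $\mu$ be a probability density carried by $\{a\geq\delta\}$ for some $\delta>0$. Such densities are dense. Given $\eps\in(0,1)$, we look for a probability density $\eta$ such that $v_0=(1-\eps)\mu+\eps\eta$ belongs to $O_n$. Write $m^\mu(t)=\langle\mu,m_a(t)\rangle$.

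If $\rho=1$, concavity gives $Z(t-s)/Z(t)\geq1-s/t$. Then~\eqref{eq:ratio} yields $m^\mu(t)/Z(t)\leq t^{-1}\int_0^t\e^{-\delta s}ds\to0$. Let $\eta$ be uniform on a small ball $B$ centered at the origin. We have
\[\frac{\|v_t-\gamma\|_\TV}{D_\TV(t)}\geq Z(t)(v_t-\gamma)(B)\geq\frac{\eps\,\e^{-t\sup_Ba}}{\eps+m^\mu(t)/Z(t)}-Z(t)\gamma(B).\]
This exceeds $1-1/n$ if we take first $t$ large and then $B$ small.

If $\rho<1$, fix $1-1/n<\theta_1<\theta_2<1$. For large $t$, the set $\{\theta_1\ell<a<\theta_2\ell\}$ contains a ball, and we take $\eta$ uniform on it. We have $m^\mu(t)\leq tr(t)$ as soon as $y(t)\leq\delta$. On the other hand $\langle\eta,m_a(t)\rangle\geq\e^{-\theta_2t\ell}$, whereas $tr(t)=\e^{-(1+o(1))t\ell}$ by Lemma~\ref{lem:ell}. Thus $m(t)\sim\eps\langle\eta,m_a(t)\rangle$ and $r(t)/m(t)=o(1/t)$. Formula~\eqref{eq:L} gives $L(t)\geq(\theta_1-o(1))\ell$, so $v_0\in O_n$ when $t$ is large.
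\end{proof}

\begin{Rq}[An example]
Assume~\eqref{eq:sep}, and suppose that $Q$ is continuous at $0$ and that $a(x)\sim c|x|^p$ as $x\to0$, with $\beta=d/p>1$. Then $k(t)\sim c't^{-\beta}$ and $\rho<\infty$, and each regime is obtained by multiplying $a$ by a constant.

If $\rho=1$, then
\[D_\TV(t)\asymp\begin{cases}t^{1-\beta}&\text{if }1<\beta<2,\\ t^{-1}\log t&\text{if }\beta=2,\\ t^{-1}&\text{if }\beta>2.\end{cases}\]
The case $\beta\leq2$ is the case $1/a\notin L^2(Q)$, for which no rate is given in~\cite{CG}. These estimates provide $M$ such that $Z(Mt)\geq2Z(t)$ for large $t$, and then $Z'(t)\geq Z(t)/(Mt)$ by concavity. So the two bounds in (2b) match: $\|v_t-\gamma\|_\TV\asymp t^{1-\beta}$ whenever $v_0$ vanishes near the origin.

If $\rho<1$, then
\[D_a(t)\sim(\beta-1)\frac{\log t}t,\]
while (3e) gives $\|v_t-\gamma\|_{\M(a)}\sim\beta/t$ whenever $v_0$ vanishes near the origin. For $a(x)=c|x|^2$ and $d\geq3$, statement (3b) says that the concentrating part occupies, in the worst case, a ball of radius equivalent to $\sqrt{(d-2)\log t/(2ct)}$.
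\end{Rq}

\end{document}
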